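\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\rcap}{r_{\rm cap}}
\newcommand{\rtr}{r_{\rm tr}}
\newcommand{\lQ}{\lambda_{\mathbb Q}}
\newcommand{\aff}{\operatorname{aff}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Risk minimization by betting:\\ the accuracy edge of a convex class}
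\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study prediction with the squared loss relative to a convex class $\F$. The model may be misspecified, the data may be heavy-tailed, and the $L_2$ distances in $\F$ are known up to a constant. We show that, outside the low-noise regime, the best achievable accuracy is a fixed point defined by a capacity. A betting procedure attains it with optimal confidence, and no procedure does better, even on Gaussian data. This accuracy can be polynomially larger than the entropy lower bound and polynomially smaller than the known upper bounds. To attain it the learner must be allowed to leave $\F$. For procedures that stay in $\F$ we improve the known bounds as well, and the result is optimal when the dimension of $\F$ is at most the sample size.
\end{abstract}

\section{Introduction}

Let $(X,Y)$ be a random pair, where $X$ has distribution $\mu$ and $Y$ is real. A learner is given a closed convex class $\F\subset L_2(\mu)$ and $N$ independent copies of $(X,Y)$, and has to produce a function $\wh f$ with a small \emph{excess risk}
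\[
\cE(\wh f)=\cR(\wh f)-\cR(f^*),\qquad\text{where}\quad \cR(f)=\E(f(X)-Y)^2,\quad f^*=\mathop{\rm argmin}_{f\in\F}\cR(f).
\]
The conditional mean of $Y$ need not belong to $\F$. A procedure has \emph{accuracy} $r$ and \emph{confidence} $1-\delta$ if $\cE(\wh f)\le r^2$ with probability at least $1-\delta$ for every admissible target. It is \emph{proper} if $\wh f\in\F$, and then convexity also gives $\|\wh f-f^*\|_{L_2}^2\le\cE(\wh f)$. Without that requirement it is \emph{unrestricted}.

Lugosi and Mendelson \cite{LM} proved that, under fourth moment assumptions and at noise level $\sigma$, a median-of-means tournament reaches every accuracy $r\gtrsim r^*$ with the optimal confidence
\begin{equation}\label{eq:conf}
1-2\exp\bigl(-cN\min\{1,r^2/\sigma^2\}\bigr).
\end{equation}
Here $r^*$ is defined by local packing numbers and Rademacher averages. They called the smallest accuracy that can be reached with confidence $3/4$ the \emph{accuracy edge}, and left its identity as their main open problem. The edge lies between $r^*$ and a parameter $\lambda^*$ that involves only the packing numbers. Later, Bartl and Mendelson \cite{BM} replaced the Rademacher averages by Gaussian ones, for a learner who knows the $L_2$ distances in $\F$ up to a constant.

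In this article we determine the edge in that setting, as a function of the $L_2$ structure of the class. For unrestricted procedures the answer covers every convex class outside the low-noise regime, and the confidence \eqref{eq:conf} is available all the way down to the edge. For proper procedures our upper bound holds in every dimension, but we prove it optimal only under an additional condition, such as $\dim\F\le N$. If $\dim \F\le cN$, no prior information on the distances is needed.

\subsection{Entropy and width---two wrong guesses}

Let $X$ be an isotropic vector in $\R^d$, $d\ge N^2$, and let $\F$ consist of the linear functionals $\inr{t,\cdot}$ with $\sum_j j^{2\alpha}t_j^2\le1$. Take $\sigma=1$ and $0<\alpha<1/4$. The Gaussian parameters of this class grow without bound as $d\to\infty$, while $(\lambda^*)^2\asymp N^{-2\alpha/(1+2\alpha)}$. Our results show that the smallest achievable excess risk is of order
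\[
N^{-\alpha/(1-\alpha)}\ \text{ for unrestricted procedures},\qquad N^{-\alpha}\ \text{ for proper ones}.
\]
The three exponents are different. Packing numbers are too optimistic because they only account for targets whose regression function is in $\F$. Gaussian averages are too pessimistic because they measure the cost of finding a good member of $\F$. An unrestricted learner needs less. It is enough to \emph{detect} that some member of $\F$ beats the current predictor, because a successful test can be turned into an improvement.

Section \ref{sec:main} contains the definitions, the main results and a comparison with earlier work. The procedure is described in Section \ref{sec:proc}, examples follow in Section \ref{sec:ex}, and the proofs are in Section \ref{sec:proofs}.

\section{The accuracy edge and the capacity of a class}\label{sec:main}

We write $\|\cdot\|$ and $\inr{\cdot,\cdot}$ for the norm and inner product of $L_2$. Let $S={\rm span}(\F-\F)$, let $H$ be its closure, and let $D$ be the unit ball of $H$. By convexity, every element of $S$ is a multiple of a difference $f-h$ with $f,h\in\F$. We assume that $H$ is separable, and put $\dim\F=\dim S$. For $h\in\F$ set
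\[
\F_{h,r}=(\F-h)\cap rD .
\]
If $\mathcal M(T,\eps D)$ is the largest size of an $\eps$-separated subset of $T$, then, as in \cite{LM},
\[
\lQ(\kappa,\theta)=\sup_{h\in\F}\inf\{r>0:\log\mathcal M(\F_{h,r},\theta rD)\le\kappa^2N\}.
\]
This parameter governs problems with little noise. Replacing $\kappa^2N$ by $\kappa^2Nr^2/\sigma^2$ gives $\lambda_{\mathbb M}$, and $\lambda^*$ is the larger of the two.

\begin{Question}\label{q}
Which parameter of $\F$ is equivalent to the accuracy edge? Can it be reached with the confidence \eqref{eq:conf} when the data are heavy-tailed?
\end{Question}

The answer is given by the following fixed point.

\begin{Definition}
For $K\subset H$ and $\eps,n>0$ let
\[
\cV(K,\eps)=\Bigl\{v\in D:\ \sup_{u\in K}\inr{v,u}\ge\eps\Bigr\},\qquad
\cI_n(K,\eps)=\inf_\pi\ \log\iint e^{n\inr{v,w}}\,d\pi(v)\,d\pi(w).
\]
The infimum is over finitely supported probability measures on $\cV(K,\eps)$, and equals $+\infty$ if that set is empty. Put
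\begin{equation}\label{eq:cap}
\rcap=\inf\Bigl\{r>0:\ \cI_N\bigl(r^{-1}\F_{h,r},\,r/\sigma\bigr)\ge 2^{-7}Nr^2/\sigma^2\ \text{ for every }h\in\F\Bigr\}.
\end{equation}
\end{Definition}

Thus $\exp(-\cI_n)$ is the capacity of $\cV(K,\eps)$ for the kernel $e^{n\inr{v,w}}$. One should think of $v$ as the projection of the residual $(Y-h(X))/\sigma$ onto $H$. The set in \eqref{eq:cap} consists of the residuals for which $h$ can be improved by about $r^2$ inside $\F$. When its capacity is large, some mixture of these residuals looks like pure noise.

For proper procedures we use a different parameter. Let $\ell_*(T)=\E\sup_{u\in T}G_u$, where $(G_u)_{u\in H}$ is the centred Gaussian process with covariance $\inr{u,u'}$.

\begin{Definition}
The truncated width of $T\subset H$ is
\[
\ell_N(T)=\inf\bigl\{\ell_*(T')+\delta\sqrt N:\ T'\subset S\text{ finite},\ T\subset T'+\delta D\bigr\}.
\]
Put $\rtr=\inf\{r>0:\sup_{h\in\F}\ell_N(\F_{h,r})\le\sqrt N r^2/\sigma\}$.
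\end{Definition}

Note that $\ell_N\le\ell_*$, and that $\rcap$ and $\rtr$ never exceed $\sigma$.

\begin{Assumption}\label{ass}
For known constants $L,\eta\ge1$ and $\sigma>0$:
\begin{itemize}
\item[(a)] $\|f-h\|_{L_4}\le L\|f-h\|$ for all $f,h\in\F$;
\item[(b)] $\|Y-f^*\|\le\sigma$ and $\|Y-f^*\|_{L_4}\le L\sigma$;
\item[(c)] the learner has a function $\Delta$ with $\eta^{-1}\|f-h\|\le\Delta(f,h)\le\eta\|f-h\|$ for all $f,h\in\F$.
\end{itemize}
\end{Assumption}

Parts (a) and (b) follow from the assumptions of \cite{LM}. Part (c) is the distance oracle of \cite{BM}.

\begin{Theorem}\label{thm:upper}
There are constants $c_0,c_1,\kappa,\theta>0$, depending only on $L$ and $\eta$, with the following property. Suppose Assumption \ref{ass}, write $\lQ=\lQ(\kappa,\theta)$, and let $r>0$ satisfy
\[
r\ge c_1\rcap\qquad\text{and}\qquad\lQ\le\max\{\sigma,r/c_1\}.
\]
Then there is a procedure that uses the data and $\Delta,L,\eta,\sigma,r$, and returns a function $\wh f$ in the affine hull $\aff(\F)$, such that
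\[
\PP\bigl(\cE(\wh f)\le r^2\bigr)\ge1-2\exp\bigl(-c_0N\min\{1,r^2/\sigma^2\}\bigr).
\]
\end{Theorem}

Call the design \emph{Gaussian} if the variables $u(X)$, $u\in S$, are centred and jointly Gaussian. Every convex class is isometric to a class with a Gaussian design, and for such a class (a) holds with $L=2$.

\begin{Theorem}\label{thm:lower}
Suppose that the design is Gaussian and $30\sigma/\sqrt N\le r<\rcap$. For every procedure with values in $L_2(\mu)$, even one that knows $\mu$, there is a target satisfying (b) with $L=2$ for which $\PP(\cE(\wh f)>r^2/8)\ge1/4$.
\end{Theorem}

These two theorems answer Question \ref{q}. Consider all problems that satisfy Assumption \ref{ass} with $L\geq2$ and in which $\F$ has a given $L_2$ structure. If $\lQ\le\sigma$ and ${\rm diam}(\F)\ge\sigma/\sqrt N$, their accuracy edge is equivalent to
\[
\rcap+\sigma/\sqrt N .
\]
The second term comes from the usual two-point test with Gaussian noise. The same test shows that the exponent in Theorem \ref{thm:upper} is optimal for $r\le\min\{\sigma,{\rm diam}(\F)/3\}$. In the low-noise regime $\lQ>\sigma$, the theorem gives the accuracy $c_1\lQ$. Up to the constants inside $\lQ$, this is the lower bound of \cite{Men17} for centrally symmetric classes.

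\begin{Theorem}\label{thm:proper}
{\rm(i)} Theorem \ref{thm:upper} holds with $\rtr$ in place of $\rcap$ and with $\wh f\in\F$. In particular, $\|\wh f-f^*\|\le r$ on the same event.

{\rm(ii)} Suppose that the design is Gaussian and $r\ge100\sigma/\sqrt N$. Assume that $\ell_*(\Pi\F_{h,r})\ge\sqrt Nr^2/\sigma$ for some $h\in\F$ and some orthogonal projection $\Pi$ on $H$ of rank at most $N$. This is the case if $\dim\F\le N$ and $r<\rtr$. Then for every proper procedure there is a target satisfying (b) with $L=2$ for which $\PP(\cE(\wh f)\ge cr^2)\ge0.9$, where $c>0$ is an absolute constant.
\end{Theorem}

The oracle cannot be dropped in general (Section \ref{sec:oracle}). In moderate dimension, however, the sample provides one, and we are then in the original setting of \cite{LM}.

\begin{Corollary}\label{cor}
If $\dim\F\le c(L)N$, then Theorems \ref{thm:upper} and \ref{thm:proper}{\rm(i)} hold under (a) and (b) alone, with no condition on $\lQ$ and with constants depending only on $L$.
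\end{Corollary}

\subsection{State of the art}

For an unknown $\mu$, the theorem of \cite{LM} has been refined in \cite{LL,OR} and extended to non-convex classes, with an unrestricted procedure, in \cite{Men19}. These bounds are all based on Rademacher averages.

The closest result is that of Bartl and Mendelson \cite{BM}. Using the oracle (c), they give a proper procedure with confidence \eqref{eq:conf}, provided that, for suitable constants,
\[
\ell_*\bigl((\F-\F)\cap rD\bigr)\le c\sqrt N\,r\min\{1,r/\sigma\}\quad\text{and}\quad
\log\mathcal M(\F,crD)\le cN\min\{1,r^2/\sigma^2\}.
\]
The first condition alone implies the hypotheses of Theorem \ref{thm:proper}(i) at a multiple of $r$, by Sudakov's inequality and since $\ell_N\le\ell_*$. So that theorem removes the global entropy condition, and it also covers classes of infinite Gaussian width. On the other hand, \cite{BM} estimates $\sigma$ from the data, whereas we take it as known. Theorem \ref{thm:upper} goes further: by Theorem \ref{thm:lower}, no bound that depends only on the $L_2$ structure can improve on it.

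When the regression function belongs to $\F$, local entropy gives the right rate. This was shown by Mendelson \cite{Men17} for sub-Gaussian classes, and by Li and Neykov \cite{LN} for heavy-tailed noise and contaminated samples. Rakhlin, Sridharan and Tsybakov \cite{RST} showed that misspecification can make the rate worse for classes with large polynomial entropy. Yang and Yuan \cite{YY} identified the Gaussian width as the minimax regret of linear stochastic optimization with an unconstrained mean. Theorem \ref{thm:proper}(ii) is of the same nature.

Our approach owes its outline to the equivalence between learning and refutation, due to Kothari and Livni \cite{KL} and Vadhan \cite{Vad}, and to distribution-specific boosting \cite{Fel,KK}. The reduction in \cite{KL} loses a polynomial factor in the sample size, while here only a constant may be lost. Bounding the power of a test by an energy integral is the classical second moment method \cite{IS}. What we add is a converse that applies to every convex class and to heavy-tailed data: a large energy yields a predictor.

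\section{The betting procedure}\label{sec:proc}

The learner first fixes a Hilbertian norm $|\cdot|$ on $S$ that satisfies the inequalities of (c) in place of $\|\cdot\|$. There is at least one such norm, and any of them is $\eta^2$-equivalent to $\|\cdot\|$. After renaming $\eta^2$ as $\eta$,
\[
\eta^{-1}|u|\le\|u\|\le\eta|u|\qquad(u\in H).
\]
We write $u\cdot v$ for the corresponding inner product. As usual, questions of measurability are left aside.

The procedure starts from a crude predictor and improves it in rounds. Every stage uses its own part of the sample.

\subsection{The pilot}

The first stage brings the risk down to the order of the noise level. It follows the multiscale scheme of Le Cam \cite{LeCam}, with an extra step for unbounded classes. The proof is in the appendix.

\begin{Proposition}\label{prop:pilot}
There are $\kappa,\theta,c>0$, depending only on $L$ and $\eta$, such that the following holds. Let $\rho\ge\sigma$ and $\rho>\lQ(\kappa,\theta)$. From $N/4$ observations one can find $g\in\F$ with $\|Y-g\|\le21\eta^2\rho$, with probability at least $1-2e^{-cN}$.
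\end{Proposition}

\subsection{The bet}

Let $Z_1,\dots,Z_n$ be independent copies of a random vector $Z$ in a finite-dimensional Euclidean space $E$, with
\begin{equation}\label{eq:Z}
\E Z=v,\qquad \E(b\cdot Z)^2\le|b|^2/16\quad(b\in E).
\end{equation}
We look for a vector that is well correlated with $v$. Let $G_i$ be standard Gaussian vectors in $E$ and let $\omega_i$ be uniform on $\{0,2\}$, all independent of each other and of the data. Write $\E'$ for the expectation over these auxiliary variables only. A \emph{ticket} is a function $P:E^n\to\R$ that is affine in each of its $n$ arguments and satisfies $\E'P(G_1,\dots,G_n)^2=1$.

Put $\zeta_i=\omega_iZ_i+G_i/\sqrt2$. The learner's \emph{wealth} after $j$ observations is
\[
V_j=\E'P(\zeta_1,\dots,\zeta_j,G_{j+1},\dots,G_n)^2 .
\]
Define $A_j\in\R$ and $B_j\in E$ by $P(\zeta_1,\dots,\zeta_{j-1},z,G_{j+1},\dots,G_n)=A_j+B_j\cdot z$. The \emph{stakes} and their average are
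\[
a_j=\frac{\E'(A_jB_j)}{V_{j-1}},\qquad\bar a=\frac1n\sum_{j=1}^na_j .
\]
The wealth and the stakes are functions of the data. Given $k>0$, the bet is \emph{won} if $V_n\ge e^{2k}$.

\begin{Proposition}\label{prop:bet}
Under \eqref{eq:Z}, both of the following hold with probability at least $1-2e^{-k}$.
\begin{itemize}
\item[{\rm(i)}] If the bet is won, then $2\bar a\cdot v-|\bar a|^2/4\ge k/n$.
\item[{\rm(ii)}] If $P(v,\dots,v)^2\ge e^{3k}$, then the bet is won.
\end{itemize}
\end{Proposition}

Part (i) is in the spirit of testing by betting \cite{Sha}. Part (ii) is an analogue of Borell's reverse hypercontractivity \cite{Bor} that needs only two moments. The multipliers $\omega_i$ keep a single outlier from wiping out the wealth.

\subsection{The rounds}

In each round the learner bets on the correlations between the current residual and the functions in $S$. A lower bound on the energy supplies, by duality, a ticket that wins whenever the current predictor can be improved. In the proper version, the bet is replaced by the median-of-means chaining of \cite{BM}, stopped at the level that the sample size allows. Put
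\[
\Lambda_0=42\eta^2,\qquad\gamma=2^{-22}\eta^{-10}.
\]

\begin{Proposition}\label{prop:round}
There are $c_2,c_3>0$, depending only on $L$ and $\eta$, such that the following holds. Let $r_0>\rcap$, and let $g\in\aff(\F)$ be fixed, with $\|Y-g\|\le\Lambda_0\sigma$. Suppose that
\[
c_2r_0\le R\le2\Lambda_0\sigma,\qquad n\le N,\qquad nR^2\ge c_2\max\{Nr_0^2,\sigma^2\}.
\]
From $n$ observations one can find $g'\in\aff(\F)$ such that, with probability at least $1-2\exp(-c_3nR^2/\sigma^2)$,
\[
\cR(g')\le\cR(g),\qquad\text{and}\qquad\cR(g')\le\cR(g)-\gamma R^2\ \text{ if }\ \cE(g)\ge R^2/2 .
\]
If instead $r_0>\rtr$ and $g\in\F$, the same holds with $g'\in\F$.
\end{Proposition}

Thus a round turns the bound $\cE(g)\le R^2$ into $\cE(g')\le(1-\gamma)R^2$. The early rounds, in which $R$ is large, need few observations, so all the rounds fit into half of the sample.

\section{Examples}\label{sec:ex}

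\subsection{Ellipsoids}

Let $X$ be isotropic in $\R^d$, and identify $\F$ with $\{t:\sum_jt_j^2/a_j^2\le1\}$. Set
\[
J(r)=\{j:a_j\ge r^2/\sigma\},\qquad d_4(r)=\sum_{j\in J(r)}\min\{1,a_j/r\}^4,
\]
and let $r_4=\inf\{r>0:d_4(r)\le Nr^2/\sigma^2\}$. Sums of fourth powers of this kind are familiar from signal detection \cite{IS}. The Gaussian width involves squares instead.

\begin{Proposition}
$\min\{r_4,\sigma\}/8\le\rcap\le4r_4$.
\end{Proposition}

\begin{proof}
Write $k=Nr^2/\sigma^2$. First let $r<\min\{r_4,\sigma\}/8$, so that $d_4(r)\ge d_4(8r)>64k$. Put $b_j=\min\{1,a_j/r\}$. Let $v$ have coordinates $\pm rb_j/(\sigma\sqrt{d_4(r)})$, with independent signs, for $j\in J(r)$, and $0$ elsewhere. Since $b_j\ge r/\sigma$ on $J(r)$, we have $\|v\|\le1$. The set $r^{-1}\F_{0,r}$ contains the ellipsoid with semi-axes $b_j$, on which the supremum of $\inr{v,\cdot}$ is $r/\sigma$. Hence
\[
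\cI_N(r^{-1}\F_{0,r},r/\sigma)\le\sum_{j\in J(r)}\log\cosh\frac{kb_j^2}{d_4(r)}\le\frac{k^2}{2d_4(r)}<2^{-7}k .
\]
This gives the lower bound.

Next let $r>r_4$, $R=4r$ and $b_j=\min\{1,a_j/R\}$. Every $u\in R^{-1}\F_{h,R}$ satisfies $\sum_ju_j^2/b_j^2\le5$. So every $v\in\cV(R^{-1}\F_{h,R},R/\sigma)$ satisfies $\sum_jb_j^2v_j^2\ge R^2/(5\sigma^2)$, and the indices outside $J(r)$ contribute at most $R^2/(256\sigma^2)$ to this sum. Let $B$ be diagonal, with entries $b_j^2/2$ on $J(r)$ and $0$ elsewhere. Then $N\inr{Bv,v}\ge4k/5$. Apply the Cauchy--Schwarz inequality for the positive definite kernel $e^{N\inr{v,w}}$ to $\pi$ and to the centred Gaussian measure with covariance $B/N$. This gives
\[
\log\iint e^{N\inr{v,w}}d\pi\,d\pi\ge\frac{4k}5+\frac12\log\det(I-B^2)\ge\frac{4k}5-\frac{d_4(r)}4\ge\frac k2\ge 2^{-7}\frac{NR^2}{\sigma^2}.\qedhere
\]
\end{proof}

Take $a_j=j^{-\alpha}$ with $0<\alpha<1/2$, $\sigma=1$, $d\ge N^2$ and $N$ large, so that $\lQ\le\sigma$. Evaluating $d_4$ gives
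\[
\rcap^2\asymp\begin{cases}N^{-2\alpha/(1+2\alpha)}&\alpha>1/4,\\ (\log N/N)^{1/3}&\alpha=1/4,\\ N^{-\alpha/(1-\alpha)}&\alpha<1/4.\end{cases}
\]
For proper procedures, let $\Pi$ be the projection onto the first $N$ coordinates. Choosing $T'$ as a fine net of $2\Pi\F$ shows that $\ell_N(\F_{h,r})\lesssim N^{1/2-\alpha}$. Also, $\Pi\F_{0,r}$ contains an $N$-dimensional ball of radius $N^{-\alpha}$ when $r\ge N^{-\alpha}$. By Theorem \ref{thm:proper}, the best proper excess risk is of order $N^{-\alpha}$. This proves the claims in the introduction, and shows that Theorem \ref{thm:upper} is false if $\wh f$ is required to be in $\F$.

\subsection{Without the oracle}\label{sec:oracle}

Let $\F=\{\inr{t,\cdot}:\|t\|_2\le1\}$ on $\R^d$. For a unit vector $u$ put $X=\xi u+G/N$ and $Y=\xi+W$, where $\xi,W\in\R$ and $G\in\R^d$ are independent standard Gaussians. Take $\sigma=2$ and $N$ large. In $L_2(\mu)$ the class is within distance $1/N$ of a segment. With the oracle, Theorem \ref{thm:proper}(i) therefore gives the accuracy $O(N^{-1/2})$, whatever $d$ is.

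Now let $u$ be unknown and uniformly distributed, and let $d\to\infty$. Given $\xi_1,\dots,\xi_{N+1}$, the $\chi^2$ divergence of the law of $(X_i)_{i\le N+1}$ from that of $(G_i/N)_{i\le N+1}$ is
\[
\E_{u,u'}\exp\Bigl(N^2\inr{u,u'}\sum_i\xi_i^2\Bigr)-1\longrightarrow0 .
\]
So no procedure can guess the sign of $\xi_{N+1}$ from the sample and $X_{N+1}$ with probability above $1/2+o(1)$. But if $c$ is a small absolute constant, a predictor with excess risk at most $c$ guesses that sign with probability at least $0.9$. Hence, for large $d$, no procedure has accuracy $\sqrt c$ and confidence $3/4$ for all $u$.

\section{Proofs}\label{sec:proofs}

We begin with a regularity property of \eqref{eq:cap}, which also allows us to pass to the learner's norm. Let $\cV^\circ$, $\cI^\circ$, $\ell^\circ_*$ and $\ell^\circ_N$ be defined with $|\cdot|$ in place of $\|\cdot\|$, and put
\[
K_{h,R}=\{u/R:\ u\in\F-h,\ |u|\le R\}.
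\]

\begin{Lemma}\label{lem:reg}
Let $r_0>\rcap$. If $R\ge r_0$, $\eps\ge\eta^2r_0/\sigma$ and $n\eps^2\ge\eta^4Nr_0^2/\sigma^2$, then $\cI_n^\circ(K_{h,R},\eps)\ge2^{-7}\eta^{-4}n\eps^2$ for every $h\in\F$.
\end{Lemma}

\begin{proof}
Choose $0<\rho\le r_0$ at which the condition in \eqref{eq:cap} holds. Put $t=\eta^2\rho/(\sigma\eps)$, so that $t\le1$ and $Nt^2\le n$. Define an operator $Q$ by $\inr{Qv,u}=\eta^{-1}v\cdot u$. Then $\|Qv\|\le|v|$. By convexity $\eta^{-1}K_{h,R}\subset\rho^{-1}\F_{h,\rho}$, so $tQ$ maps $\cV^\circ(K_{h,R},\eps)$ into $\cV(\rho^{-1}\F_{h,\rho},\rho/\sigma)$.

Let $\pi$ be a finitely supported probability measure on the first of these sets. For every integer $p\ge0$,
\[
\iint(v\cdot w)^pd\pi\,d\pi=\Bigl|\int v^{\otimes p}d\pi\Bigr|^2\ge\Bigl\|\int(Qv)^{\otimes p}d\pi\Bigr\|^2=\iint\inr{Qv,Qw}^pd\pi\,d\pi .
\]
Summing the exponential series gives $\log\iint e^{Nt^2v\cdot w}d\pi\,d\pi\ge2^{-7}N\rho^2/\sigma^2$. By Jensen's inequality, replacing $Nt^2$ by $n$ multiplies this lower bound by $n/(Nt^2)$.
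\end{proof}

We use the median-of-means estimator in the following standard form (see \cite{LM}). There is an absolute constant $C$ such that, for $1\le t\le n/C$, the mean of a variable with variance $s^2$ can be estimated from $n$ copies so that
\begin{equation}\label{eq:mom}
\PP\bigl(\text{error}>Cs\sqrt{t/n}\bigr)\le e^{-t}.
\end{equation}
We also note that (a) holds on all of $S$. Together with (b) and the triangle inequality, this gives
\begin{equation}\label{eq:L4}
\|Y-f\|_{L_4}\le3L\max\{\sigma,\|Y-f\|\}\qquad(f\in\aff(\F)).
\end{equation}

\subsection{The bet---proof}

We prove Proposition \ref{prop:bet}. Write $\E_j$ for the expectation over $Z_j$ given $Z_1,\dots,Z_{j-1}$. If $(A,B)$ is independent of $(\omega_j,G_j)$, then
\begin{equation}\label{eq:step}
\E'(A+B\cdot\zeta_j)^2=\E'\Bigl[(A+B\cdot Z_j)^2+(B\cdot Z_j)^2+\tfrac12|B|^2\Bigr].
\end{equation}

\emph{Part (i).} We have $V_0=1$ and $V_{j-1}=\E'(A_j^2+|B_j|^2)$. By \eqref{eq:step}, $V_j>0$ for all $j$. By Cauchy--Schwarz, $|a_j|^2\le\E'|B_j|^2/V_{j-1}$. Put $\Gamma(a)=2a\cdot v-|a|^2/4$. Then \eqref{eq:step} and \eqref{eq:Z} give
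\[
\E_jV_j\le\E'\Bigl[A_j^2+2A_jB_j\cdot v+\tfrac58|B_j|^2\Bigr]\le V_{j-1}\bigl(1+\Gamma(a_j)\bigr)\le V_{j-1}e^{\Gamma(a_j)} .
\]
Since $a_j$ depends only on $Z_1,\dots,Z_{j-1}$, the sequence $V_j\exp(-\sum_{i\le j}\Gamma(a_i))$ is a supermartingale. By Markov's inequality and the concavity of $\Gamma$, with probability at least $1-e^{-k}$,
\[
n\Gamma(\bar a)\ge\sum_{j}\Gamma(a_j)\ge\log V_n-k .
\]

\emph{Part (ii).} Consider
\[
U_j=\E'P(\zeta_1,\dots,\zeta_j,v,\dots,v)^2,
\]
so that $U_0=P(v,\dots,v)^2$ and $U_n=V_n$. It suffices to show that $1/U_j$ is a supermartingale when $U_0>0$. Indeed, in that case $V_n\ge e^{-k}U_0$ with probability at least $1-e^{-k}$.

Write $P(\zeta_1,\dots,\zeta_{j-1},z,v,\dots,v)=A+B\cdot(z-v)$, so that $U_{j-1}=\E'A^2$, which is positive by induction. Put $b=\E'(AB)/U_{j-1}$. Then $B=Ab+B^\perp$ with $\E'(AB^\perp)=0$. Apply \eqref{eq:step} with $A-B\cdot v$ in place of $A$. The cross terms vanish, and dropping the terms that are quadratic in $B^\perp$ gives
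\[
\frac{U_j}{U_{j-1}}\ge(1+x)^2+(x+b\cdot v)^2+\tfrac12|b|^2,\qquad x=b\cdot(Z_j-v).
\]
Now $(x+b\cdot v)^2\ge x^2/2-(b\cdot v)^2$ and $(b\cdot v)^2\le|b|^2/16$. Hence, with $m=1+|b|^2/4$,
\[
\frac{U_j}{U_{j-1}}\ge m+2x+\tfrac32x^2=:q\ge\tfrac13 .
\]
A direct computation shows that
\[
\frac1q=\frac1m-\frac{2x}{m^2}+\frac{x^2}{m^2}\cdot\frac{4-\frac32m+3x}{q}.
\]
The last fraction is at most $4$, because $m\ge1$ and $\frac52+3x\le4(1+2x+\frac32x^2)$ for all real $x$. Since $\E_jx=0$ and $\E_jx^2\le|b|^2/16$, we conclude that
\[
\E_j\frac{U_{j-1}}{U_j}\le\frac{1+4\E_jx^2}{m}\le1 .
\]
This completes the proof. \qed

\medskip
Tickets come from the following duality argument.

\begin{Lemma}\label{lem:ticket}
Let $\cV$ be a subset of the unit ball of $(H,|\cdot|)$ and let $k\ge3$. Suppose that $\iint e^{n\,v\cdot w/2}d\pi\,d\pi\ge e^{4k}/4$ for every finitely supported probability measure $\pi$ on $\cV$. Then there are a finite-dimensional subspace $E\subset S$ and a ticket $P$ on $E^n$ such that $P(v_E,\dots,v_E)^2\ge e^{3k}$ for all $v\in\cV$. Here $v_E$ is the orthogonal projection of $v$ onto $E$.
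\end{Lemma}

\begin{proof}
We may assume that $\cV$ is nonempty. Let $\Phi(v)=(1,v)^{\otimes n}$, an element of the Hilbert space $(\R\oplus H)^{\otimes n}$. Since $(1+x)^n\ge e^{nx/2}-1$ on $[-1,1]$,
\[
\Bigl|\int\Phi\,d\pi\Bigr|^2=\iint(1+v\cdot w)^nd\pi\,d\pi\ge e^{4k}/4-1\ge4e^{3k}.
\]
Let $p$ be the point of least norm in the closed convex hull of $\Phi(\cV)$. Then $(p/|p|)\cdot\Phi(v)\ge|p|\ge2e^{3k/2}$ for $v\in\cV$. By density, there are a finite-dimensional $E\subset S$ and a unit vector $p'\in(\R\oplus E)^{\otimes n}$ within $2^{-n/2}$ of $p/|p|$. As $|\Phi(v)|\le2^{n/2}$, we have $p'\cdot\Phi(v)\ge e^{3k/2}$ on $\cV$. Put
\[
P(z_1,\dots,z_n)=p'\cdot\bigl((1,z_1)\otimes\dots\otimes(1,z_n)\bigr).
\]
This is a ticket, because the vectors $(1,G_i)$ are independent and isotropic.
\end{proof}

\subsection{The rounds---proof}

We prove Proposition \ref{prop:round}. Put
\[
\Lambda=12L^2\eta\Lambda_0,\qquad\xi=\frac{Y-g(X)}{\Lambda\sigma},\qquad\eps=\frac R{32\eta^2\Lambda\sigma}\le1 .
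\]
By \eqref{eq:L4}, (a) and Cauchy--Schwarz,
\begin{equation}\label{eq:var}
\E\xi^2u(X)^2\le|u|^2/16\qquad(u\in S).
\end{equation}
So there is $v\in H$ with $|v|\le1$ and $v\cdot u=\E\xi u(X)$ for all $u\in S$, and
\begin{equation}\label{eq:gain}
\cR(g)-\cR(g+u)=2\Lambda\sigma\,v\cdot u-\|u\|^2 .
\end{equation}
The learner picks $h\in\F$ with $|h-g|\le\inf_{f\in\F}|f-g|+R$, taking $h=g$ if $g\in\F$. Let $e=(h-g)/|h-g|$, or $e=0$ if $h=g$, and set
\[
\cV=\cV^\circ(K_{h,R},\eps)\cup\cV^\circ(\{e\},\eps).
\]

We claim that
\begin{equation}\label{eq:claim}
\cE(g)\ge R^2/2\quad\Longrightarrow\quad v\in\cV .
\end{equation}
Let $M=R+|f^*-g|$. If $\cE(g)\ge R^2/2$, then \eqref{eq:gain} gives
\[
2\Lambda\sigma\,v\cdot(f^*-g)\ge R^2/2+\eta^{-2}|f^*-g|^2\ge M^2/(4\eta^2).
\]
Hence one of $v\cdot(f^*-h)$ and $v\cdot(h-g)$ is at least $M^2/(16\eta^2\Lambda\sigma)\ge2M\eps$. Note that $|h-g|\le M$ and $|f^*-h|\le2M$. In the first case, $u=(f^*-h)/(2M)$ belongs to $K_{h,R}$ by convexity, and $v\cdot u\ge\eps$. In the second case $v\cdot e\ge\eps$. This proves \eqref{eq:claim}.

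\subsubsection*{The unrestricted round}

Put $k=2^{-10}\eta^{-4}n\eps^2$. If $c_2$ is large enough, then $k\ge3$ and Lemma \ref{lem:reg} applies with $n/2$ in place of $n$. It gives $\cI^\circ_{n/2}(K_{h,R},\eps)\ge4k$. By Jensen's inequality, also $\cI^\circ_{n/2}(\{e\},\eps)\ge n\eps^2/2\ge4k$. A probability measure on $\cV$ gives mass at least $1/2$ to one of the two sets that form $\cV$, and the kernel is positive. So the hypothesis of Lemma \ref{lem:ticket} holds. Let $E$ and $P$ be given by that lemma. They depend only on objects known to the learner.

Take an orthonormal basis $(e_l)$ of $(E,|\cdot|)$, and put $Z_i=\xi_i\sum_le_l(X_i)e_l$, where $\xi_i=(Y_i-g(X_i))/(\Lambda\sigma)$. By \eqref{eq:var}, these vectors satisfy \eqref{eq:Z} with mean $v_E$. The learner places the bet, and sets
\[
g'=g+\frac{\Lambda\sigma}{4\eta^2}\,\bar a\ \text{ if it is won},\qquad g'=g\ \text{ otherwise}.
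\]
Work on the event of Proposition \ref{prop:bet}. If the bet is won, then \eqref{eq:gain} gives
\[
\cR(g)-\cR(g')\ge\frac{\Lambda^2\sigma^2}{4\eta^2}\Bigl(2\bar a\cdot v-\frac{|\bar a|^2}4\Bigr)\ge\frac{\Lambda^2\sigma^2}{4\eta^2}\cdot\frac kn=\gamma R^2 .
\]
If $\cE(g)\ge R^2/2$, then the bet is won, by \eqref{eq:claim} and the choice of $P$.

\subsubsection*{The proper round}

Here $h=g$ and $e=0$. Put $T=RK_{g,R}$, and choose $0<\rho\le r_0$ at which the condition defining $\rtr$ holds. By convexity $T\subset(\eta R/\rho)\F_{g,\rho}$, so the Sudakov--Fernique inequality gives $\ell_N^\circ(T)\le\eta^2R\sqrt Nr_0/\sigma$. The learner can therefore choose a finite $T'\subset S$ and $\delta\geq0$ such that every $u\in T$ has some $u'\in T'$ with $|u-u'|\le\delta$, and
\[
\ell_*^\circ(T')+\delta\sqrt N\le w:=2\eta^2R\sqrt Nr_0/\sigma .
\]
In the rest of this proof, $C$ denotes absolute constants. By the majorizing measures theorem \cite{Tal}, there are maps $\pi_s:T'\to T'$, $s\ge0$, with at most $2^{2^s}$ values each, such that $\sum_s2^{s/2}|u'-\pi_su'|\le Cw$ for all $u'\in T'$.

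Let $k=c_4n\eps^2$, where $c_4$ is a small absolute constant; if $c_2$ is large then $k\ge1$. Let $k\le2^{s_0}<2k$, and let $s_1\ge s_0$ be the largest integer for which $t=2^{s_1+2}$ is allowed in \eqref{eq:mom}. Apply \eqref{eq:mom} with $t=2^{s+2}$ to estimate $v\cdot z=\E\xi z(X)$ for the following functions $z$: all $\pi_{s_0}u'$ when $s=s_0$, and all $\pi_su'-\pi_{s-1}u'$ when $s_0<s\le s_1$. There are at most $2^{2^{s+1}}$ functions at level $s$, so all the estimates succeed with probability at least $1-2e^{-k}$.

For $u\in T$, let $\psi(u)$ be the sum of the estimates along the chain of $u'$. We have $|\pi_{s_0}u'|\le R+Cw/\sqrt k$ and $|u-\pi_{s_1}u'|\le Cw/\sqrt n$. Using \eqref{eq:var} and $|v|\le1$, we obtain
\[
\sup_{u\in T}|\psi(u)-v\cdot u|\le C\,\frac{R\sqrt k+w}{\sqrt n}\le\frac{\eps R}4,
\]
provided that $c_4$ is small and $c_2$ is large.

If some $u\in T$ has $\psi(u)\ge2\eps R/3$, set $g'=g+u/(96\eta^4)$, which belongs to $\F$. Otherwise set $g'=g$. In the first case $v\cdot u\ge\eps R/3$, and \eqref{eq:gain} gives $\cR(g)-\cR(g')\ge R^2/(96^2\eta^6)\ge\gamma R^2$. By \eqref{eq:claim}, the first case occurs whenever $\cE(g)\ge R^2/2$. \qed

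\subsection{The upper bounds---proof}

We prove Theorems \ref{thm:upper} and \ref{thm:proper}(i) together. We may assume that $k=N\min\{1,r^2/\sigma^2\}$ exceeds any given constant, since otherwise the claim is empty for a small enough $c_0$.

Take $c_1\ge\Lambda_0$, and run the pilot with $\rho=2\max\{\sigma,r/c_1\}$. If $21\eta^2\rho\le r$, its output already has $\cE(g)\le r^2$. Otherwise $\rho=2\sigma$, $r<\Lambda_0\sigma$ and $\|Y-g\|\le\Lambda_0\sigma$. In that case put
\[
r_0=2r/c_1,\qquad q=(1-\gamma)^{-1/2},\qquad R_t=q^tr,\qquad n_t=\lfloor(q-1)q^{-t}N/2\rfloor ,
\]
and let $m$ be the first integer with $R_m\ge\Lambda_0\sigma$. For $t=m,m-1,\dots,1$, play a round with $R=R_t$ on $n_t$ fresh observations. In total this uses at most $N/2$ observations.

For $t\le m$ we have $R_t\le2\Lambda_0\sigma$, and hence $q^{-t}\ge r^2/(2\Lambda_0^2\sigma^2)$. As $k$ is large, rounding down loses at most a factor $2$ in $n_t$, and
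\[
n_tR_t^2\ge(q-1)q^tNr^2/4 .
\]
So the hypotheses of Proposition \ref{prop:round} on $R$ and $n$ hold when $c_1$ is large enough. Apply the proposition conditionally on the earlier stages. As long as the rounds succeed, the risk does not increase, so the bound $\|Y-g\|\le\Lambda_0\sigma$ persists. Also, round $t$ turns $\cE\le R_t^2$ into $\cE\le R_{t-1}^2$. Initially $\cE\le R_m^2$, so the final predictor has $\cE\le r^2$. The probability that some stage fails is at most
\[
2e^{-cN}+\sum_{t\ge1}2\exp(-cq^tk)\le2e^{-c_0k}.
\]
With proper rounds, all the predictors belong to $\F$. \qed

\subsection{The lower bounds---proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $k=Nr^2/\sigma^2\ge900$, and recall that $r<\rcap\le\sigma$. There are $h\in\F$ and a finitely supported $\pi$ on $\cV(r^{-1}\F_{h,r},r/\sigma)$ with $\iint e^{N\inr{v,w}}d\pi\,d\pi\le e^{k/128}$. For $v\in D$ let $\PP_v$ correspond to the target
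\[
Y=h(X)+\sigma\xi,\qquad\xi=\tfrac12v(X)+\sqrt{1-\|v\|^2/4}\;W,
\]
where $W$ is an independent standard Gaussian. Then $\xi$ is a standard Gaussian, $\|Y-f^*\|\le\|Y-h\|=\sigma$, and (b) holds with $L=2$.

By Mehler's formula, the likelihood ratio of one observation is
\[
\frac{d\PP_v}{d\PP_0}=\sum_{p\ge0}\Bigl(\frac{\|v\|}2\Bigr)^p{\rm He}_p(\xi)\,{\rm He}_p\Bigl(\frac{v(X)}{\|v\|}\Bigr),
\]
where ${\rm He}_p$ are the orthonormal Hermite polynomials. The inner product in $L_2(\PP_0)$ of two such ratios is therefore $(1-\inr{v,w}/4)^{-1}$. Let $\PP_\pi$ be the law of $2N$ observations when $v$ is drawn from $\pi$. Since $(1-x/4)^{-2N}\le1+e^{Nx}$ on $[-1,1]$, Cauchy--Schwarz gives, for every event $\mathcal A$,
\begin{equation}\label{eq:CS}
\PP_\pi(\mathcal A)^2\le(1+e^{k/128})\,\PP_0(\mathcal A).
\end{equation}

Suppose that $\PP_v(\cE(\wh f)\le r^2/8)\ge3/4$ for every $v$ in the support of $\pi$. Under $\PP_v$,
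\[
\cR(h)-\cR(h+u)=\sigma\inr{v,u}-\|u\|^2\qquad(u\in L_2(\mu)).
\]
Taking $u\in\frac12\F_{h,r}$ shows that $\cE(h)\ge r^2/4$. Compute $\wh f$ from the first $N$ observations, let $\wh u$ be the projection of $\wh f-h$ onto $H$, and put $e=\wh u/\|\wh u\|$ (any unit vector of $H$ if $\wh u=0$). If $\cE(\wh f)\le r^2/8$, then
\[
\sigma\inr{v,\wh u}\ge r^2/8+\|\wh u\|^2\ge r\|\wh u\|/\sqrt2,
\]
so $\wh u\neq0$ and $\inr{v,e}\ge r/(\sqrt2\sigma)$. Consider the event
\[
\mathcal A=\Bigl\{\frac1N\sum_{i=N+1}^{2N}\xi_ie(X_i)\ge\frac r{4\sigma}\Bigr\},
\]
and condition on the first $N$ observations. If $\cE(\wh f)\le r^2/8$, the summands have mean at least $r/(3\sigma)$ and variance at most $2$ under $\PP_v$. By Chebyshev's inequality, $\mathcal A$ then has conditional probability at least $1-288/k\ge2/3$. Thus $\PP_\pi(\mathcal A)\ge1/2$.

Under $\PP_0$, each summand is a product of two independent standard Gaussians. Its moment generating function is $(1-\lambda^2)^{-1/2}\le e^{\lambda^2}$ for $\lambda^2\le1/2$, and therefore $\PP_0(\mathcal A)\le e^{-k/64}$. Now \eqref{eq:CS} gives $1/4\le2e^{-k/128}$, which is false for $k\ge900$.
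\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proper}{\rm(ii)}]
Let $E$ be the range of $\Pi$, and put $\beta=1/20000$, $\tau=\beta\sigma/\sqrt N$ and $\phi(\rho)=\ell_*(\Pi\F_{h,\rho})$. The function $\phi$ is concave and $0\le\phi(\rho)\le\rho\sqrt N$. In particular, the hypotheses force $N\ge10^4$. Since $\tau\phi(\beta r)\ge\beta\tau\phi(r)\ge(\beta r)^2$, there is $\rho\ge\beta r$ with $\tau\phi(\rho)=\rho^2$. Note that $\rho\ge100\tau$.

Draw $v$ from the centred Gaussian measure on $E$ with covariance $\tau^2I$, and let $Y=h(X)+v(X)+\sigma W/2$. Then $\cR(h)-\cR(h+u)=2\inr{v,u}-\|u\|^2$. Let $\mathbb X$ be the design matrix in an orthonormal basis of $E$, and let $M$ be the posterior mean of $v$. Given the data, $v-M$ is a centred Gaussian vector with covariance
\[
\Sigma=(\tau^{-2}I+4\sigma^{-2}\mathbb X^T\mathbb X)^{-1}\preceq\tau^2I .
\]
Given the design, $M$ is a centred Gaussian vector with covariance $\tau^2I-\Sigma\preceq4\tau^4\sigma^{-2}\mathbb X^T\mathbb X$. With probability at least $1-e^{-N/2}$ we have $\|\mathbb X\|_{\rm op}\le3\sqrt N$. In that case the covariance of $M$ is at most $36\beta^2\tau^2I$, and the conditional mean of $\sup_{u\in\F_{h,\rho}}\inr{M,u}$ is at most $6\beta\rho^2$.

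Put $\wh u=\wh f-h\in\F-h$. By Markov's inequality and Gaussian concentration, with probability at least $0.9$ all of the following hold:
\[
\|v\|^2\le\frac{3\sigma^2}4,\qquad\sup_{u\in\F_{h,\rho}}\inr{v,u}\ge\frac{3\rho^2}4,\qquad\sup_{u\in\F_{h,\rho}}\inr{M,u}\le\frac{\rho^2}{32},\qquad\inr{v-M,\wh u}\le3\tau\|\wh u\| .
\]
The first inequality implies (b), and the second gives $\cE(h)\ge\rho^2/2$. By convexity, the last two give $\inr{v,\wh u}\le\rho\max\{\rho,\|\wh u\|\}/16$, and so $\cR(h)-\cR(\wh f)\le\rho^2/8$. Thus $\cE(\wh f)\ge3\rho^2/8\ge3\beta^2r^2/8$. It remains to fix a value of $v$ for which this event has conditional probability at least $0.9$.
\end{proof}

\section*{Additional remarks}

We have not identified the edge of proper procedures in every dimension. Theorem \ref{thm:proper} does so when the truncated width is witnessed by a projection of rank $N$, as in Section \ref{sec:ex}, but we do not claim that $\rtr$ is always optimal. Nor do we determine the best possible estimation error $\|\wh f-f^*\|$ when it is the only goal. The function produced by Theorem \ref{thm:upper} need not be within $r$ of $f^*$.

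The lower bounds concern the Gaussian design. They show that it is, up to constants, the hardest design with a given $L_2$ structure in the cases covered above; a particular $\mu$ may be easier. When $\mu$ is unknown and $\dim\F$ is much larger than $N$, Section \ref{sec:oracle} shows that the edge is not a function of the $L_2$ structure alone.

Finally, a ticket is a tensor of order $n$, and we make no claim of computational efficiency.

\appendix
\section{The pilot and the empirical oracle}

In this appendix $c$ and $C$ depend only on $L$ and $\eta$, and we may assume that $N$ is large. Put $p=1/(2L^4)$. By the Paley--Zygmund inequality,
\begin{equation}\label{eq:PZ}
\PP\bigl(|u(X)|\ge\|u\|/2\bigr)\ge p\qquad(u\in S).
\end{equation}
We also use the Vapnik--Chervonenkis inequality (see \cite{BLM}) in the following form. Let $f$ range over an affine space of dimension at most $c(L)N$, and let $b\ge0$. The sets $\{|y-f(x)|>b\}$ and $\{|y-f(x)|\ge b\}$ form a class whose VC dimension is at most a constant multiple of that dimension plus one. So, with probability at least $1-2e^{-cN}$, their frequencies in a sample of size $N/12$ or more are all within $p/8$ of their probabilities.

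\begin{proof}[Proof of Proposition \ref{prop:pilot}]
Take $\theta=1/(48\eta^4)$, and let $\kappa$ be small. All balls and distances below refer to $|\cdot|$. By convexity, $\mathcal M(\F_{h,r},\theta rD)$ is nonincreasing in $r$. Therefore:
\begin{itemize}
\item[$(*)$] for $R\ge\rho$, a ball of radius $R$ centred in $\F$ contains at most $e^{\kappa^2N}$ points of $\F$ that are $R/(48\eta^2)$-separated.
\end{itemize}
Let $s(f)=\max\{\sigma,\|Y-f\|\}$. Apply \eqref{eq:mom} to $(Y-f(X))^2$, using \eqref{eq:L4}. This gives an estimate $\wh s(f)$ such that, for each fixed $f\in\F$, we have $s(f)/2\le\wh s(f)\le2s(f)$ with probability at least $1-e^{-cN}$. Each of the following three steps uses $N/12$ fresh observations.

\emph{Step 1: a bounded set.} Fix $f_0\in\F$. With probability at least $1-e^{-cN}$, $f^*$ belongs to the bounded convex set $\F'=\{f\in\F:|f-f_0|\le4\eta\wh s(f_0)\}$.

\emph{Step 2: an error of order $N\rho$.} Let $d=\lceil2\kappa^2N\rceil$. We claim that $\F'$ lies within $2(d+1)\rho$ of an affine space $E\subset\aff(\F)$ of dimension less than $d$. This is clear if $\dim\F'<d$. Otherwise, take a $d$-simplex in $\F'$ whose volume is at least half of the supremum of such volumes. A $d$-dimensional ball of radius $\rho$ contains $2^d>e^{\kappa^2N}$ points that are $\rho/2$-separated. So, by $(*)$, the inradius of the simplex is less than $\rho$. The reciprocal of the inradius is the sum of the reciprocals of the $d+1$ heights, and so some height is at most $(d+1)\rho$. Let $E$ be the affine hull of the corresponding facet. A point of $\F'$ at distance more than $2(d+1)\rho$ from $E$ would give a simplex of more than twice the volume. This proves the claim.

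It follows that some $f_E\in E$ has $|f_E-f^*|\le2(d+1)\rho$, and hence $\|Y-f_E\|\le t:=\sigma+2\eta(d+1)\rho$. Put $b=t\sqrt{8/p}$, so that $\PP(|Y-f_E(X)|>b)\le p/8$. Choose $f\in E$ for which the frequency of $\{|Y-f(X)|>b\}$ is at most $p/4$. On the Vapnik--Chervonenkis event, $f_E$ is such a function, and every such function satisfies $\PP(|f(X)-f_E(X)|>2b)\le p/2$. By \eqref{eq:PZ}, $\|f-f_E\|\le4b$. A point of $\F$ that is nearest to $f$ up to an error $\rho$ is then within $CN\rho$ of $f^*$.

\emph{Step 3: halving the error.} Put $\rho_j=20\eta2^j\rho$. Step 2 gives $g_m\in\F$ with $|g_m-f^*|\le\rho_m$, where $m\le C\log N$. For $1\le j\le m$, fix a maximal $\rho_j/(16\eta^2)$-separated subset $\mathcal N_j$ of $\F$. By $(*)$, at most $e^{\kappa^2N}$ of its points are within $3\rho_j$ of $f^*$. If $\kappa$ is small, then with probability at least $1-e^{-cN}$ the estimate $\wh s$ is correct within a factor $2$ at all these points, for all $j\le m$.

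Suppose that $|g_j-f^*|\le\rho_j$. Let $g_{j-1}$ minimize $\wh s$ among the points of $\mathcal N_j$ within $2\rho_j$ of $g_j$. All these points are within $3\rho_j$ of $f^*$, and one of them is within $\rho_j/(16\eta^2)$ of $f^*$. Therefore $s(g_{j-1})\le4\sigma+\rho_j/(4\eta)$, and
\[
|g_{j-1}-f^*|\le\eta\bigl(\sigma+s(g_{j-1})\bigr)\le5\eta\sigma+\rho_j/4\le\rho_{j-1}.
\]
In the end $\|Y-g_0\|\le\sigma+\eta\rho_0\le21\eta^2\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The procedure leaves a quarter of the sample unused. Let $n$ be its size, and let $\Delta(f,h)$ be the $\lceil pn/2\rceil$-th largest value of $|f(X_i)-h(X_i)|$ on it. Apply the Vapnik--Chervonenkis inequality to $S$, with $y=0$. By \eqref{eq:PZ} and Chebyshev's inequality, with probability at least $1-2e^{-cN}$,
\[
\tfrac12\|f-h\|\le\Delta(f,h)\le\frac2{\sqrt p}\,\|f-h\|\qquad(f,h\in\F).
\]
So (c) holds with $\eta$ depending only on $L$. A volume comparison gives $\lQ(\kappa,\theta)=0$ when $\dim\F\le c(L)N$. Now apply the theorems conditionally on this part of the sample.
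\end{proof}

\end{document}
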